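\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\nth}{\overline{n}_{\text{th}}}

\begin{document}

\title{Optimal Bounds on Decay Processes near Superconducting Films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rekdal and Skagerstam [Phys. Rev. A {\bf 75}, 022904 (2007)] obtained the magnetic
and electric flip rates of an atom near a uniform film with vacuum behind it.
Here the vacuum is replaced by an arbitrary passive three-dimensional structure.
From the full Maxwell equations we derive upper and lower bounds on both rates,
and we prove that they are optimal for perpendicular and for parallel orientation.
No such structure can suppress a transition completely. A superconducting film with
London length $\lambda_L$ and skin depth $\delta$ hides every structure only when
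its thickness exceeds $\lambda_L\ln(2\delta^2/\lambda_L^2)$. Within the eddy-current
approximation we also find the largest spin-flip rate that conductors of any shape
can cause at a given distance, together with a graded film that attains it for all
spin orientations.
\\[3mm]
PACS numbers 34.50.Dy, 03.75.Be, 42.50.Ct
\end{abstract}
\maketitle

\section{INTRODUCTION}

An atom held close to an atom chip \cite{folman} is exposed to the fluctuating fields
of the chip. These fields flip its spin and limit the lifetime of the trap
\cite{henkel,jones,rekdal04}. Superconductors reduce the noise by many orders of
magnitude \cite{skagerstam06,hohenester}. For a uniform film in vacuum, Rekdal and
Skagerstam \cite{rekdal07} gave the magnetic and electric rates for any orientation.
For a film much thicker than the London length, and with absorption neglected, they
recovered the rates of a perfect mirror, two of which vanish at the surface.
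A real film, however, lies on a substrate, covers wires or resonators, and is
often patterned.

Other work has treated such features one structure at a time. The dependence on
thickness was studied in Refs.~\cite{scheel,skagerstam07}, planar
metal--superconductor layers in Refs.~\cite{fermani}, and a nonlocal half-space in
Ref.~\cite{mallubhotla}. Methods for a conductor of given shape are described in
Refs.~\cite{kenny}. Shape-independent bounds on emission rates are known in
nanophotonics \cite{miller,shim,chao,strekha}. Those that hold at a single frequency
require the material of the unknown structure to be specified. The basic upper bound
\cite{miller} is proportional to $|\epsilon-1|^2/\im\epsilon$ and diverges as that
material becomes lossless.

In this paper we determine the range of the flip rates when nothing but passivity is
known about the region behind the film. The result, \eq{main}, includes retardation
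and holds for any thickness and distance. It is shown to be optimal in
Sec.~\ref{sec:opt} and is evaluated in two limits in Sec.~\ref{sec:lim}.
In Sec.~\ref{sec:shape} we give up the uniform film as well, and obtain the optimal
bound \eq{ceiling} for non-resonant conductors of arbitrary shape.

Combining a power inequality with the Cauchy--Schwarz inequality is the method of
Refs.~\cite{miller,chao}, and the disc that we meet for a single plane wave is Weyl's
circle \cite{weyl}. As far as we know, the bounds below and the structures that reach
them are new.

\section{THEORY}

\subsection{Magnetic Spin Transition}
\label{sec:mag}

We use coordinates $({\bf r},x_3)$, with ${\bf r}$ in the plane of the film.
The atom is at $({\bf 0},z)$, and the region $x_3>0$ is empty. The film fills
$-H<x_3<0$ and has the permittivity \cite{skagerstam06}
\begin{equation}\label{eps}
\epsilon=1-\frac{\kappa^2}{k^2},\qquad
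\kappa^2=\frac{1}{\lambda_L^2}-\frac{2i}{\delta^2},
\end{equation}
where $k=\omega/c$ and $\delta<\infty$. We refer to the content of the region
$x_3<-H$ as the backing. It is assumed to be linear and passive, i.e., the net power
flowing into it is non-negative. It may be inhomogeneous, magnetic, nonlocal or
resonant.

For weak coupling and thermal equilibrium, the spin-flip rate is \cite{rekdal04}
\begin{equation}\label{rate}
\Gamma_B=\bar\Gamma_B\,(\nth+1)\,\gamma_B,\quad
\bar\Gamma_B=\mu_0\frac{(\mu_Bg_S)^2k^3}{3\pi\hbar}.
\end{equation}
Here $\nth$ is the thermal photon number. Let ${\bf S}$ be the dimensionless spin
matrix element, and put $S_\|^2=|S_x|^2+|S_y|^2$, $S_\perp^2=|S_z|^2$ and
$S^2=S_\|^2+S_\perp^2$. Then $\gamma_B/S^2$ is the power delivered by a classical
magnetic dipole along ${\bf S}$, divided by its value in free space.

The film absorbs a finite power, so the field in it is square integrable. We expand
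in waves $e^{ik{\bf q}\cdot{\bf r}}$ and define
$\hat{\bf n}=\hat{\bf z}\times\hat{\bf q}$, $\eta_0=\sqrt{1-q^2}$ and
$\eta=\sqrt{\epsilon-q^2}$, with $\im\eta_0\ge0$. For the transverse electric
polarization, $\sigma=M$, let $u={\bf E}\cdot\hat{\bf n}$ and $\chi=1$. For the
transverse magnetic one, $\sigma=N$, let $u=c{\bf B}\cdot\hat{\bf n}$ and let $\chi$
be the local permittivity. Both $u$ and $v=\partial_3u/(k\chi)$ are continuous, and
the upward energy flux is $(\epsilon_0c/2)\,\im(u^*v)$.

Between the film and the atom we have
\begin{equation}
u=a_\sigma({\bf q})\,e^{-i\eta_0kx_3}+b_\sigma({\bf q})\,e^{i\eta_0kx_3}.
\end{equation}
With a suitable normalization of the dipole, the plane-wave form of the free Green
tensor \cite{sipe} gives $a_\sigma=g^-_\sigma/\eta_0$ and
\begin{equation}\label{lin}
\gamma_B=S^2+\frac{3}{4\pi}\,\re\sum_\sigma\int d^2q\;g^+_\sigma\,b_\sigma ,
\end{equation}
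where
\begin{gather}
g^-_\sigma=e^{i\eta_0kz}\,{\bf e}^-_\sigma\cdot{\bf S},\qquad
g^+_\sigma=e^{i\eta_0kz}\,{\bf e}^+_\sigma\cdot{\bf S}^*,\nonumber\\
{\bf e}^\pm_M=q\,\hat{\bf z}\mp\eta_0\,\hat{\bf q},\qquad
{\bf e}^\pm_N=\hat{\bf n}.\label{pol}
\end{gather}
Averaged over the direction of ${\bf q}$, the product $g^+_\sigma g^-_\sigma$ equals
$w_\sigma e^{2i\eta_0kz}$, and both $|g^\pm_\sigma|^2$ equal
$\tilde w_\sigma|e^{2i\eta_0kz}|$. The weights are
\begin{gather}
w_M=q^2S_\perp^2-\tfrac12\eta_0^2S_\|^2,\quad
\tilde w_M=q^2S_\perp^2+\tfrac12|\eta_0|^2S_\|^2,\nonumber\\
w_N=\tilde w_N=\tfrac12S_\|^2 .\label{weights}
\end{gather}
With vacuum behind the film one has $b_\sigma={\cal C}_\sigma(q)a_\sigma$, and
\eq{lin} is the rate of Ref.~\cite{rekdal07}. A general backing mixes all wave
vectors and both polarizations, and no such relation holds.

The film itself does not mix them. On its back face we therefore have
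$u=a\alpha_-+b\alpha_+$ and $v=a\beta_-+b\beta_+$, with
\begin{align}
\alpha_\pm&=\cos(\eta kH)\mp i\,\frac{\chi\eta_0}{\eta}\,\sin(\eta kH),\nonumber\\
\beta_\pm&=\frac{\eta}{\chi}\,\sin(\eta kH)\pm i\eta_0\cos(\eta kH).
\end{align}
Since $\alpha_+\beta_--\alpha_-\beta_+=-2i\eta_0$, the flux is a Hermitian form in
$(a,b)$ with determinant $-|\eta_0|^2$. Completing the square gives
\begin{equation}\label{square}
\im(u^*v)\big|_{-H}=D_\sigma\left(|b-\bar{\cal C}_\sigma a|^2
-\varrho_\sigma^2|a|^2\right),
\end{equation}
where
\begin{gather}
D_\sigma=\im(\alpha_+^*\beta_+),\qquad \varrho_\sigma=|\eta_0|/D_\sigma,\nonumber\\
\bar{\cal C}_\sigma=\frac{\beta_+^*\alpha_--\alpha_+^*\beta_-}{2iD_\sigma}.
\label{disc}
\end{gather}
By energy conservation in the film, the same flux is
\begin{align}
\im(u^*v)\big|_{-H}={}&\re\eta_0\,(|b|^2-|a|^2)-2\,\im\eta_0\;\im(a^*b)\nonumber\\
&+\frac{2}{k\delta^2}\,\|a{\bf E}_-+b{\bf E}_+\|^2 .\label{balance}
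\end{align}
Here ${\bf E}_-$ and ${\bf E}_+$ are the electric fields in the film for
$(a,b)=(1,0)$ and $(0,1)$, and $\|{\bf E}\|^2=\int_{-H}^0|{\bf E}|^2dx_3$.
Setting $a=0$ shows that $D_\sigma>0$.

Passivity says that \eq{square}, summed over $\sigma$ and integrated over ${\bf q}$,
is not positive. Hence
\begin{equation}\label{passive}
\sum_\sigma\int d^2q\,D_\sigma|b_\sigma-\bar{\cal C}_\sigma a_\sigma|^2
\le\sum_\sigma\int d^2q\,\frac{|g^-_\sigma|^2}{D_\sigma}.
\end{equation}
The right-hand side is unchanged when $g^-_\sigma$ is replaced by $g^+_\sigma$.
The Cauchy--Schwarz inequality thus yields
\begin{equation}
\Big|\sum_\sigma\int d^2q\,g^+_\sigma(b_\sigma-\bar{\cal C}_\sigma a_\sigma)\Big|
\le\sum_\sigma\int d^2q\,\frac{|g^-_\sigma|^2}{D_\sigma}.
\end{equation}
Inserting this in \eq{lin}, we arrive at our first result. {\it For every passive
backing and every orientation, $\gamma^-_B\le\gamma_B\le\gamma^+_B$, where}
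\begin{align}
\gamma^\pm_B=S^2&+\frac32\,\re\sum_\sigma\int_0^\infty dq\,\frac{q}{\eta_0}\,
e^{2i\eta_0kz}\,w_\sigma\,\bar{\cal C}_\sigma\nonumber\\
&\pm\frac32\sum_\sigma\int_0^\infty dq\;q\,\big|e^{2i\eta_0kz}\big|\,
\frac{\tilde w_\sigma}{D_\sigma}.\label{main}
\end{align}
The integrals converge for $z>0$. Indeed, the disc
$|{\cal C}-\bar{\cal C}_\sigma|\le\varrho_\sigma$ depends continuously on $q$, and for
large $q$ it shrinks to the Fresnel coefficient of the front face.

Two consequences follow from \eq{balance}. For $q<1$ the disc lies within
$|{\cal C}|\le1$. We also have $|w_\sigma|\le\tilde w_\sigma$ and
$S^2=\frac32\sum_\sigma\int_0^1dq\,q\tilde w_\sigma/\eta_0$. The propagating part of
$\gamma_B^\pm$, in which we include the term $S^2$, therefore lies between $0$ and
$2S^2$.

For $q>1$ the disc lies strictly inside the upper half plane, because ${\bf E}_+$ and
${\bf E}_-$ are linearly independent. The evanescent part of $\gamma^-_B$ is then
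positive, and it grows as $z$ decreases. The complete suppression found at the surface
of a perfect mirror \cite{rekdal07} is known to be spoiled by absorption in a thick
slab \cite{skagerstam06}. We now see that no backing can restore it, at any thickness.

\subsection{Electric Dipole Transition}

For a dipole matrix element ${\bf d}$ the rate is
$\Gamma_E=\bar\Gamma_E(\nth+1)\gamma_E$, with
$\bar\Gamma_E=\mu_0c^2k^3/3\pi\hbar$ \cite{dung}. The electric polarization vectors are
those of \eq{pol} with $M$ and $N$ interchanged, up to a sign that cancels. The
argument above is otherwise unaffected. We obtain
$\gamma_E^-\le\gamma_E\le\gamma_E^+$, where $\gamma_E^\pm$ is given by \eq{main} after
the replacements
\begin{equation}\label{electric}
{\bf S}\to{\bf d},\qquad w_M\leftrightarrow w_N,\qquad
\tilde w_M\leftrightarrow\tilde w_N .
\end{equation}
Both consequences noted above carry over, and in particular $\gamma_E^->0$.

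\subsection{Optimality of the Bounds}
\label{sec:opt}

We now show that {\it for perpendicular and for parallel orientation, $\gamma^\pm_B$
and $\gamma^\pm_E$ are the supremum and the infimum over all passive backings}.

For these orientations $|w_\sigma|=\tilde w_\sigma$. Equality then holds if
$b_\sigma={\cal C}_\sigma a_\sigma$ with
\begin{equation}\label{extremal}
{\cal C}_\sigma=\bar{\cal C}_\sigma\pm\varrho_\sigma e^{-i\phi_\sigma},\quad
\phi_\sigma=\arg\frac{w_\sigma e^{2i\eta_0kz}}{\eta_0}.
\end{equation}
By \eq{square}, this prescribes on the back face a ratio $u/v$ that is real or
infinite, as a function of $q$, for each polarization. We have to approximate these
two functions with a single material structure.

Consider lossless uniaxial layers on a perfect conductor. Each layer has in-plane
constants $\epsilon_t,\mu_t$ and normal constants $\epsilon_n,\mu_n$. At a single
frequency, real values of either sign are compatible with passivity and causality,
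as the Lorentz oscillator shows. In a layer we have $\chi=\mu_t$ for $\sigma=M$ and
$\chi=\epsilon_t$ for $\sigma=N$. Maxwell's equations read
$\partial_3(u,v)^T=kX_\sigma(u,v)^T$, with
\begin{align}
(X_M,X_N)={}&\mu_t\,(P,-P^T)+\epsilon_t\,(-P^T,P)\nonumber\\
&+\frac{q^2}{\mu_n}\,(P^T,0)+\frac{q^2}{\epsilon_n}\,(0,P^T)\label{gen}
\end{align}
and $P=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.

Let us call a pair of $q$-dependent matrices accessible if it is a limit, uniform for
bounded $q$, of transfer matrices of finite stacks. Products and limits of accessible
pairs are accessible. So is the exponential of any real combination of the four terms
in \eq{gen}. The product formulas
\begin{align*}
e^{X+Y}&=\lim_{n\to\infty}\big(e^{X/n}e^{Y/n}\big)^n,\\
e^{[X,Y]}&=\lim_{n\to\infty}\big(e^{X/n}e^{Y/n}e^{-X/n}e^{-Y/n}\big)^{n^2}
\end{align*}
extend this to the Lie algebra that the four terms generate. This way of producing
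polynomials in a parameter is borrowed from the control of spin ensembles \cite{li}.

The first two terms generate $(Y,-Y^T)$ for every real traceless $Y$. Repeated
commutators of these with the third term give all $(q^2Y,0)$, since
$sl(2,\mathbb R)$ is simple. Commutators among the latter give $(q^{2n}Y,0)$ for all
$n\ge1$. The fourth term gives $(0,q^{2n}Y)$ in the same way. Thus
$(e^{f_MP},e^{f_NP^T})$ is accessible for any two real polynomials $f_M$ and $f_N$ in
$q^2$ without constant term.

On the perfect conductor, $u=0$ for $\sigma=M$ and $v=0$ for $\sigma=N$. On top of the
stack we then obtain $u/v=f_M$ and $v/u=f_N$, respectively. By the theorems of Lusin
and Weierstrass, any measurable function of $q>0$ with real or infinite values is
almost everywhere a limit of such polynomials. The reflection coefficients depend
continuously on these ratios and stay on the circles
$|{\cal C}-\bar{\cal C}_\sigma|=\varrho_\sigma$. A sequence of finite stacks therefore
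gives \eq{extremal} for almost every $q$. By dominated convergence their rates tend to
$\gamma^\pm$, which proves the assertion.

For a mixed orientation we still have $w_\sigma=\tilde w_\sigma$ when $q>1$. The stacks
then reproduce the evanescent part of the bounds, and so they approach the bounds to
within twice the free-space rate.

\section{TWO LIMITING CASES}
\label{sec:lim}

\subsection{Magnetic Spin Transition}

For $q>1$ we introduce $t=k|\eta_0|$, $p=\sqrt{t^2+\kappa^2}$ and the depth
$\xi=-x_3$. Up to constant phases of the components, ${\bf E}_\pm=U\pm tV$ with
\begin{align}
U_M&=\cosh p\xi,\qquad V_M=p^{-1}\sinh p\xi,\nonumber\\
U_N&=(p\sinh p\xi,\;kq\cosh p\xi)/(k\epsilon),\nonumber\\
V_N&=(\cosh p\xi,\;kq\,p^{-1}\sinh p\xi)/k .\label{UV}
\end{align}
Comparing Eqs.~(\ref{square}) and (\ref{balance}), we find that the extreme values
$c^\pm_\sigma=\im\bar{\cal C}_\sigma\pm\varrho_\sigma$ are
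\begin{equation}\label{cpm}
c^-_\sigma=\frac{2t\,\im\langle U,V\rangle}{\|U+tV\|^2},\quad
c^+_\sigma=c^-_\sigma+\frac{t\,\delta^2}{\|U+tV\|^2},
\end{equation}
where $\langle U,V\rangle=\int_0^HU^*\!\cdot V\,d\xi$. The evanescent part of
\eq{main} is exactly
\begin{equation}\label{ev}
\gamma^\pm_{\rm ev}=\frac{3}{2k}\sum_\sigma\int_0^\infty dt\,e^{-2tz}\,
w_\sigma\,c^\pm_\sigma .
\end{equation}

We first take the near-field limit $k\to0$ at fixed $\kappa$, $H$ and $z$. The
functions $U_N/k$ and $kV_N$ then have finite and linearly independent limits, and for
large $t$ the term $tV_N$ dominates $U_N$. In units with $|\kappa|=1$ this gives
\begin{equation}\label{dom}
0<c^\pm_N\le{\rm const}\times\frac{k^2\,t\,(1+t)}{k^4+t^2}.
\end{equation}
The $N$ waves thus contribute $O(k\ln k)$ to the magnetic rate, whereas the $M$ waves
contribute $O(k^{-3})$.

Next we let $z$ be large compared with $H$ and $1/|\kappa|$, so that small values of
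$t$ determine the integral. Write $\kappa=\kappa_1-i\kappa_2$ with
$\kappa_{1,2}>0$. Elementary integration in \eq{cpm} gives
$c^\pm_M=2tL_\pm+O(t^2)$, where
\begin{gather}
L_-=\frac{1}{2|\kappa|^2{\cal N}}\left[\frac{\kappa_2}{\kappa_1}\sinh^2\kappa_1H
-\frac{\kappa_1}{\kappa_2}\sin^2\kappa_2H\right],\nonumber\\
L_+=L_-+\frac{\delta^2}{2{\cal N}},\quad
{\cal N}=\frac{\sinh2\kappa_1H}{4\kappa_1}+\frac{\sin2\kappa_2H}{4\kappa_2}.
\label{L}
\end{gather}
To leading order in $1/z$ we obtain
\begin{equation}\label{near}
\gamma^\pm_{B,\rm ev}\simeq\frac{9}{16}\,\frac{L_\pm}{k^3z^4}\,
\big(S_\|^2+2S_\perp^2\big).
\end{equation}

\subsubsection{The Limit $\lambda_L\ll\delta,z$}

In this case $\kappa_1\simeq1/\lambda_L$ and $\kappa_2\simeq\lambda_L/\delta^2$.
Let $h=H/\lambda_L$. For $h\ll\delta^2/\lambda_L^2$, \eq{L} becomes
$L_\pm\simeq(\lambda_L^3/\delta^2)F_\pm$, with
\begin{align}
F_-&=\frac{\sinh^2h-h^2}{\sinh h\cosh h+h},\nonumber\\
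F_+&=F_-+\frac{(\delta/\lambda_L)^4}{\sinh h\cosh h+h}.\label{F}
\end{align}
The value $F=1$ corresponds to the thick slab of Ref.~\cite{skagerstam06}. The
functions $F_\pm$ are therefore the extreme factors by which a finite thickness and a
backing together can change that result. For a thin film the smallest possible factor
is $F_-\simeq h^3/6$.

For $h\gg1$ we have $F_-\simeq1$, while
\begin{equation}\label{Hstar}
F_+\simeq1+e^{-2(H-H_*)/\lambda_L},\quad
H_*=\lambda_L\ln\frac{2\delta^2}{\lambda_L^2}.
\end{equation}
The condition $H\gg\lambda_L$ of Ref.~\cite{rekdal07} makes the thickness irrelevant
when there is vacuum behind the film. To make every backing irrelevant, it is
necessary and sufficient that $H$ exceed $H_*$ by a few London lengths. Note that
$H_*$ grows as the film becomes less lossy, because a resonator behind the film is
then damped less.

As an example we take the niobium parameters of Ref.~\cite{skagerstam07} at $T_c/2$
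and $560$~kHz, namely $\lambda_L=89.2$~nm and $\delta=80.5\,\mu$m. They give
$H_*\approx14.3\,\lambda_L\approx1.3\,\mu$m. The film considered there has
$H=0.9\,\mu$m, i.e., ten London lengths, and yet $F_+\approx5\times10^3$.

\subsubsection{The Limit $\delta\ll\lambda_L,z$}

For a normal metal $\kappa_1=\kappa_2=1/\delta$. With $y=H/\delta$, \eq{L} gives
\begin{equation}
\frac{L_-}{\delta}=\frac{\sinh^2y-\sin^2y}{\sinh2y+\sin2y},\quad
\frac{L_+}{\delta}=\frac{\cosh^2y+\cos^2y}{\sinh2y+\sin2y}.
\end{equation}
Both lengths approach the half-space value $\delta/2$ \cite{henkel,scheel}, and their
relative difference is $8e^{-2y}$ for large $y$. A few skin depths thus hide any
backing, and no large logarithm appears.

\subsection{Electric Dipole Transition}

Both polarizations now contribute at order $1/k$. Letting first $k\to0$ and then
$t\to0$ in \eq{UV}, we find
$\langle U_N,V_N\rangle\to-\langle U_M,V_M\rangle^*$ and
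$k^2\|V_N\|^2\to{\cal N}$. Hence $c^\pm_N\simeq2k^2L_\pm/t$. The estimate (\ref{dom})
allows the limit $k\to0$ to be taken under the integral in \eq{ev}, and we obtain
\begin{equation}
\gamma^\pm_{E,\rm ev}\simeq\frac34\,\frac{L_\pm}{kz^2}\,|{\bf d}|^2
\end{equation}
for every orientation. The factors $F_\pm$ and the thickness $H_*$ therefore govern
the evanescent part of the electric rate as well. The propagating part, which lies
between $0$ and $2|{\bf d}|^2$, has to be added.

\section{CONDUCTORS OF ARBITRARY SHAPE}
\label{sec:shape}

Without a film there is no upper bound over all passive structures, since a resonator
may have an arbitrarily high quality factor. Many chips, however, consist of
non-magnetic conductors whose resonances lie far above the spin-flip frequency. The
displacement current can then be neglected, and we make this eddy-current
approximation throughout the present section.

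With ${\bf A}={\bf E}/i\omega$, the field equations away from the atom are
${\bf B}=\nabla\times{\bf A}$ and
$\nabla\times{\bf B}=\mu_0{\bf j}=-\kappa^2{\bf A}$, where $\kappa^2$ now depends on
position. We call $-\arg\kappa^2=\arctan(2\lambda_L^2/\delta^2)$ the loss angle, and
assume that it nowhere exceeds $\theta$, where $0<\theta\le\pi/2$. The choice
$\theta=\pi/2$ admits all normal metals and superconductors. For each conductor,
\begin{equation}\label{sector}
\im\big(e^{i\theta}W\big)\ge0,\qquad W=-\mu_0\int{\bf A}^*\cdot{\bf j}\;d^3x .
\end{equation}
Only this inequality will be used for the backing, which may therefore also be
anisotropic or nonlocal. We allow $H=0$.

In this approximation $\eta_0=iq$ and $t=kq$, and only the $M$ waves remain in
\eq{lin}. Let $u={\bf A}\cdot\hat{\bf n}$, and let $\int_q$ denote an integral over a
plane, written by Parseval's formula. We integrate
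$\nabla\cdot({\bf A}^*\times{\bf B})=|{\bf B}|^2-\mu_0{\bf A}^*\cdot{\bf j}$ over
$x_3\le0$. Above the conductors ${\bf B}$ is curl free, so that
${\bf B}\cdot\hat{\bf n}=0$ and the surface term is $\int_qu^*\partial_3u$.
Subtracting the same identity for the $M$ waves in the film leaves
\begin{equation}
\int_qu^*\partial_3u\,\Big|_{-H}=\int_{x_3<-H}|{\bf B}|^2d^3x+W_{\rm back}+W_N .
\end{equation}
Here $W_N$ is the integral of $|{\bf B}|^2+\kappa^2|{\bf A}|^2$ for the $N$ waves in
the film, and it also obeys \eq{sector}. For each wave,
$|{\bf B}|^2\ge|\partial_3u|^2+t^2|u|^2\ge t\,\partial_3|u|^2$. The first term on the
right is therefore at least $\int_qt|u|^2$, taken at $x_3=-H$. It follows that
\begin{equation}\label{rot}
\int_q\im(u^*\tilde v)\Big|_{-H}\le0,\qquad
\tilde v=e^{i\theta}\,(tu-\partial_3u)/k .
\end{equation}

This is the passivity condition of Sec.~\ref{sec:mag} with $v$ replaced by
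$\tilde v$. Equations (\ref{square}) and (\ref{disc}) hold with
\begin{equation}\label{ab}
\alpha_\pm=u_\pm,\qquad \beta_\pm=e^{i\theta}(tu_\pm+\partial_\xi u_\pm)/k,
\end{equation}
where $u_\pm=U_M\pm tV_M$ is evaluated at $\xi=H$. The modulus of
$\alpha_+\beta_--\alpha_-\beta_+$ is unchanged. Moreover $D>0$, because
\[
u_+^*\partial_\xi u_+\big|_H=t+\int_0^H\big(|\partial_\xi u_+|^2+p^2|u_+|^2\big)d\xi .
\]
The Cauchy--Schwarz argument then gives
\begin{equation}\label{eddy}
\gamma_B\le\frac{3\,(S_\|^2+2S_\perp^2)}{4k^3}\int_0^\infty dt\,t^2e^{-2tz}\,
\big(\im\bar{\cal C}+\varrho\big).
\end{equation}

\subsection{Exposed Conductors}

For $H=0$ we have $\alpha_\pm=1$, $\beta_+=2qe^{i\theta}$ and $\beta_-=0$. Thus
$\bar{\cal C}=-(1+i\cot\theta)/2$ and $\varrho=1/(2\sin\theta)$. The highest point of
this disc is
\begin{equation}
{\cal C}_*=-\frac{1}{1+e^{i\theta}}=-\frac12+\frac i2\tan\frac\theta2 .
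\end{equation}
Equation (\ref{eddy}) now gives our second result. {\it For any arrangement of
conductors behind a plane at distance $z$ from the atom,}
\begin{equation}\label{ceiling}
\Gamma_B\le(\nth+1)\,\frac{\mu_0(\mu_Bg_S)^2}{32\pi\hbar\,z^3}\,
\big(S_\|^2+2S_\perp^2\big)\tan\frac\theta2 .
\end{equation}
The bound contains neither the shape nor the magnitude of the conductivity. It is a
field-theoretic counterpart of the fact that a circuit of given inductance absorbs
most when its resistance equals its reactance. Related bounds by circular arcs are
known for composites \cite{bergman}.

For a superconductor $\tan(\theta/2)\le\lambda_L^2/\delta^2$. The reduction of the
noise thus survives any non-resonant patterning, including edges, holes and narrow
wires. For normal metals $\tan(\theta/2)=1$. Taking $|S_y|^2=|S_z|^2=1/16$, $S_x=0$
and $560$~kHz \cite{skagerstam07}, we find $1/\Gamma_B>1.4$~s at $z=50\,\mu$m and
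$300$~K, for every such chip.

We next show that {\it one and the same film gives equality in \eq{ceiling} for every
spin orientation}. Consider a thin sheet at $x_3=0$ whose current ${\bf K}$ obeys
\begin{equation}\label{sheet}
{\bf A}_\|=-e^{i\theta}\mu_0\,\Lambda\,{\bf K}.
\end{equation}
An isotropic film of thickness $H_s\ll1/|\kappa|$ has $\Lambda=1/(|\kappa|^2H_s)$.
We choose for $\Lambda$ the tensor with the radial and azimuthal eigenvalues
\begin{equation}\label{profile}
\Lambda_r=\frac z6,\qquad\Lambda_\varphi=\frac{z^2+r^2}{6z}.
\end{equation}

Let $-\nabla\psi$ be the field of the dipole. We try the scattered potential
${\cal C}_*\psi({\bf r},x_3)$ below the sheet and $-{\cal C}_*\psi({\bf r},-x_3)$
above it. This means that $b={\cal C}_*a$ and
$\mu_0{\bf K}=2{\cal C}_*\hat{\bf z}\times\nabla_\|\psi$, while
$B_3=-(1+{\cal C}_*)\partial_3\psi$ on the sheet. Only the curl of \eq{sheet} has to
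be checked, since any gradient is supplied by surface charges. Using
$1+{\cal C}_*=-e^{i\theta}{\cal C}_*$, we find that the curl reads
\begin{equation}\label{eigen}
\nabla_\|\cdot\left[z^2\nabla_\|\psi+{\bf r}\,({\bf r}\cdot\nabla_\|\psi)\right]
=-3z\,\partial_3\psi .
\end{equation}

For any orientation, $\psi$ is harmonic and homogeneous of degree $-2$ in ${\bf r}$
and $Z=x_3-z$. Hence $\nabla_\|^2\psi=-\partial_3^2\psi$, and
${\bf r}\cdot\nabla_\|$ acts as $-2-Z\partial_3$ on both $\psi$ and
${\bf r}\cdot\nabla_\|\psi$. The left-hand side of \eq{eigen} is then
\[
-Z^2\partial_3^2\psi+Z\partial_3(2+Z\partial_3)\psi=3Z\,\partial_3\psi ,
\]
which is the required value at $Z=-z$. The solution is unique, because the difference
of two solutions obeys $\int|{\bf B}|^2d^3x+W=0$ with $\re W\ge0$. This proves the
assertion.

For a perpendicular spin the current is azimuthal. When $|\kappa|z\gg1$, an ordinary
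isotropic film with the Lorentzian thickness profile
$H_s=6z/[|\kappa|^2(z^2+r^2)]$ is then extremal.

A uniform sheet is not far from the bound. It has
$\im{\cal C}=\sin\theta/(x+x^{-1}+2\cos\theta)$ with $x=2t\Lambda$. For
$\Lambda=z/\sqrt6$, the mean of $x+x^{-1}$ with the weight $t^2e^{-2tz}$ is $\sqrt6$.
By Jensen's inequality its rate is at least the fraction
$(2+2\cos\theta)/(\sqrt6+2\cos\theta)\ge\sqrt{2/3}$ of \eq{ceiling}. The lifetime near
a uniform film is known to have a minimum as a function of skin depth or thickness
\cite{scheel,skagerstam07}. No other shape can lower the minimum for thin uniform
films by more than a factor $\sqrt{3/2}$.

\subsection{Conductors behind a Film}

Finally, let $H>0$ and $\theta=\pi/2$, and let $\theta_f$ be the loss angle of the
film. We insert $u_-=u_+-2tV_M$ in Eqs.~(\ref{ab}) and (\ref{disc}). To first order
in $t$ this gives $\varrho=t/\Delta$ and
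\begin{equation}
\bar{\cal C}=-1+\frac t\Delta\left(|\cosh\kappa H|^2
+e^{i\theta_f}|\sinh\kappa H|^2\right),
\end{equation}
where $\Delta=\re[\kappa\sinh\kappa H\,(\cosh\kappa H)^*]$. In the superconducting
limit of Sec.~\ref{sec:lim}, and for $z\gg\lambda_L\coth h$, \eq{eddy} takes the form
of \eq{near} with $F_+$ replaced by
\begin{equation}\label{Fec}
F_+^{\rm ec}=\tanh h+\frac{(\delta/\lambda_L)^2}{\sinh2h}.
\end{equation}
For $h\gg1$ this is $1+e^{-(2H-H_*)/\lambda_L}$. Half of the thickness $H_*$, plus a
few London lengths, therefore suffices to hide all non-resonant conductors. For the
niobium film above $F_+^{\rm ec}\approx1.003$, to be compared with
$F_+\approx5\times10^3$.

In summary, we have found the optimal range of the magnetic and electric flip rates
near a film with an arbitrary passive backing. It excludes complete suppression and
fixes the thickness that a superconducting shield must have. For conductors of
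arbitrary shape we have found the largest possible spin-flip rate within the
eddy-current approximation. All results assume linear response, and the covering film
is described by a local permittivity. The multilayers of Sec.~\ref{sec:opt} are
idealized and tuned to one frequency, so that further knowledge of the backing can
narrow the range, as \eq{Fec} illustrates.

\end{document}
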